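# On the Termination of Shocks at Sonic Curves in Steady Transonic Small Disturbance Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper concerns the tip of the shock that closes a local supersonic zone in steady plane flow, as described by the transonic small disturbance equations. Landau and Lifshitz left open whether such a shock can end at a sonic point, either together with the sonic curve or by arriving at it through the supersonic region. We first prove that the shock and the sonic curve cannot end together, provided that the incoming wave is nondegenerate and the inclination of the shock does not change sign. We then prove that a shock cannot arrive at a sonic curve and die out there. Finally, we show that a shock cannot depart from a sonic curve of bounded slope. No self-similar form is assumed, and the velocity is only required to be continuous at the tip. The proofs combine bounds along characteristics with barriers in the subsonic region, linked by a new inequality for a family of algebraic entropies.

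## 1. Introduction

This paper concerns the way in which a shock ends inside a steady transonic flow. In the familiar picture of the flow past an airfoil, the supersonic zone is bounded by a sonic curve and a shock, which meet at a point where the shock strength vanishes. Near such a point the flow is governed to leading order by the transonic small disturbance equations, whose hodograph form is the Euler–Tricomi equation.

Whether this picture can occur is an old question. Frankl [5] proposed solutions with a normal shock ending inside the flow, and Germain [6] examined homogeneous hodograph solutions in which the shock and the sonic curve end together. Guderley [8] argued instead that the shock forms inside the supersonic region. Landau and Lifshitz [11, §122] formulated the local problem. They require that the characteristic reaching the point carry no singularity and that, if both sides of the shock are supersonic, the shock arrive at the point. They record that the existence of such a solution had not been established. Gor'kov and Pitaevskii [7] showed formally that a singular incoming characteristic can be reflected as a shock.

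More recent evidence is numerical; see [10, 16, 18]. The computations of Tesdall [16] place the tip in the supersonic region, very close to the sonic curve. In an unsteady diffraction problem, by contrast, the shock appears to die out on the sonic curve [17]. The rigorous results on sonic curves in [2, 14, 19] concern flows that are shock-free near the point considered.

We answer the question of Landau and Lifshitz in the negative, under the hypotheses stated in §2. Theorem 2.1 excludes the configuration in which both curves end, and Theorem 2.2 excludes an arriving shock. Theorem 2.3 goes further and excludes a departing shock when the sonic curve has bounded slope. To our knowledge, these are the first results on the question that do not assume a homogeneous or other special form of the solution.

Our starting point is the method of Chen, Feldman, Gao, and Xiang [2] for pseudo-sonic curves. They compare the flow with the uniform state taken at a sonic point. On the supersonic side, they propagate signs by the characteristic decomposition. On the subsonic side, they use a Hopf-type barrier at a point assumed to be *non-exceptional*, meaning that the velocity is not normal to the sonic curve. The growth forced by the barrier then gives a contradiction.

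At a shock tip, neither the regularity nor the geometry needed for this argument is available, and the sonic curve may be tangent to the shock. We recover the geometry from conservation laws built on the roots of a cubic. Their production on the shock has a sign (Lemma 4.1). This sign forces the subsonic region to contain a half-disc with a non-exceptional normal, where the barrier applies. It also forces the supersonic disturbance to be too small to match the barrier.

Section 2 contains the equations and the theorems. Sections 3 and 4 give the characteristic estimates and the entropy inequality. The three theorems are proved in §§5–7.

## 2. The Transonic Equations and the Main Theorems

### 2.1. The equations

Let $U=(u,v)$ be the scaled deviation of the velocity from a uniform sonic stream in the positive $x$-direction. Then
$$u_y=v_x,\qquad v_y=uu_x. \tag{2.1}$$
The flow is supersonic where $u>0$ and subsonic where $u<0$. On a shock $x=X(y)$, let $U_-$ and $U_+$ be the upstream and downstream traces, and put $a=-X'$. The Rankine–Hugoniot and entropy conditions are
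$$a^2=\tfrac12(u_-+u_+),\qquad v_--v_+=a(u_--u_+),\qquad u_->u_+. \tag{2.2}$$

Where $u>0$, the Riemann invariants
$$R=v-\tfrac23u^{3/2},\qquad S=v+\tfrac23u^{3/2}$$
are constant along the *ascending* characteristics $dx/dy=\sqrt u$ and the *descending* characteristics $dx/dy=-\sqrt u$, respectively. *Backward* means in the direction of decreasing $x$.

### 2.2. Shocks ending at a sonic point

We work in a neighborhood of the origin $O$, which may be reduced when convenient, and assume the following.

**(A)** A $C^1$ shock $\Gamma=\{x=X(y),\ y<0\}$ ends at $O$. Off $\overline\Gamma$, $U$ is a $C^2$ solution of (2.1), and it is $C^2$ up to each side of $\Gamma$ away from $O$. Conditions (2.2) hold, and $U\to0$ at $O$.

**(B)** A sonic curve $\Sigma_-=\{y=f(x),\ x<0\}$ ends at $O$, with $u=0$ and $u_y<0$ on it. The region $H_-$ below $\Sigma_-$ and upstream of $\Gamma$ is supersonic.

The condition $v(O)=0$ is a normalization. The condition $u_y<0$ means that $Du\neq0$ on $\Sigma_-$ and that its points are non-exceptional. The slope $f'$ and the gradient $DU$ may be unbounded near $O$.

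**Definition 2.1.** The flow is of **Type I** if the rest $E$ of the neighborhood, which contains the positive $y$-axis, is subsonic and $u_+<0$ on $\Gamma$.

It is of **Type II** if there is a second sonic curve $\Sigma_+=\{y=f(x),\ x>0\}$ ending at $O$, with $u_y<0$ on it, such that:

- the region $E$ above $\Sigma_-\cup\{O\}\cup\Sigma_+$ is subsonic;
- the region $H_+$ between $\Gamma$ and $\Sigma_+$ is supersonic, and $u_+>0$ on $\Gamma$.

In Type II, $a\ne0$. The shock *arrives* at $O$ if $a<0$ and *departs* from $O$ if $a>0$.

By Lemma 3.1 below, the ascending characteristics that end on $\Sigma_-$ converge to a *limiting characteristic* $\mathcal C_0$ ending at $O$, and $R_x\le0$ on it. Our nondegeneracy condition is:

**(N)** $R_x\neq0$ at some point of $\mathcal C_0$.

Thus position across $\mathcal C_0$ is a $C^2$ function of $R$. This is the hodograph form of the requirement that the incoming characteristic carry no singularity.

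**Theorem 2.1.** *There is no flow of Type I for which* (N) *holds and $X'$ does not change sign near $O$.*

The condition on $X'$ holds for every convex or concave shock, including a normal shock.

**Theorem 2.2.** *There is no flow of Type II with an arriving shock.*

**Theorem 2.3.** *There is no flow of Type II with a departing shock and with $f'$ bounded near $O$.*

**Remark 2.1.** Theorems 2.2 and 2.3 do not use (N). Together they show that a shock cannot end at an interior point of a sonic curve of bounded slope.

**Remark 2.2.** The following cases are not decided here:

- Type I when (N) fails or $X'$ changes sign infinitely often;
- a departing shock of Type II with $f'$ unbounded, which is the geometry of the formal solution in [7];
- flows whose type behind the shock alternates infinitely often near $O$.

The first and third cases are degenerate, and the second is excluded from the formulation in [11]. All results concern (2.1), not the full potential or Euler equations.

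## 3. Characteristics Upstream of the Shock

We assume (A)–(B) and $|u|\le1$, and write $c,C$ for positive constants. Since $|a|<\sqrt{u_-}$, a backward characteristic in $H_-$ never meets $\Gamma$.

On $\Sigma_-$ we have $v_y=0$ and $v_x=u_y<0$. Hence $v$ decreases to $0$ along $\Sigma_-$, which is the monotonicity law of Nikolskii and Taganov [14]. The point of $\Sigma_-$ where $v=t$ is
$$P_t=\Big(-\int_0^t\mu(\theta)\,d\theta,\ \tau(t)\Big),\qquad \mu=-\frac1{u_y}>0, \tag{3.1}$$
and we set $P_0=O$. The functions $\mu$ and $\tau'$ are $C^1$ for $t>0$.

Following Lax [12], put $Z=-u^{1/4}R_x$. Differentiate $R_y+\sqrt u\,R_x=0$ in $x$, and use $u_y+\sqrt u\,u_x=S_x$ and $u_y-\sqrt u\,u_x=R_x$. This gives
$$\frac{dZ}{dy}=-\frac{Z^2}{4u^{5/4}}\ \ \text{on ascending characteristics},\qquad \frac{du}{dy}=-\frac{Z}{u^{1/4}}\ \ \text{on descending ones}. \tag{3.2}$$

**Lemma 3.1.** *Fix $h>0$ small and then $T>0$ small.*

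(i) *For $0<t\le T$, an ascending characteristic $\mathcal C_t$ in $H_-$ joins the line $y=-h$ to $P_t$. As $t\to0$, these curves converge to an ascending characteristic $\mathcal C_0$ in $H_-$ that ends at $O$. On $\mathcal C_t$, $R=t$.*

*Let $\Lambda$ be the segment of $y=-h$ between $\mathcal C_T$ and $\Gamma$. Let $D$ be the region bounded by $\mathcal C_T$, $\Lambda$, $\Gamma$, and $\Sigma_-$.*

(ii) *The backward descending characteristic from a point of $D$ where $S<T$ ends at $P_S$. In particular, $S\ge0$ in $D$.*

(iii) *$0<Z\le C$ in the part of $D$ upstream of $\mathcal C_0$. If* (N) *holds, then $h$ and $T$ can be chosen so that this is true throughout $D$, up to $\Lambda$ and $\Gamma$.*

(iv) *$\int_0^t\mu\,d\theta\ge ct^{7/6}$ for small $t$.*

*Proof.* (i) Characteristics are vertical on $\Sigma_-$, and $H_-$ lies below $\Sigma_-$. The backward ascending characteristic from $P_t$ therefore enters $H_-$ and cannot return to $\Sigma_-$. Nor can it meet $\Gamma$, so it reaches $y=-h$.

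The curves $\mathcal C_t$ are ordered and uniformly Lipschitz. Their limit satisfies $dx/dy=\sqrt u$ and $R=0$, and it ends at $O$. It cannot touch $\Sigma_-$, where $R>0$. It cannot touch $\Gamma$, since it would then cross $\Gamma$.

(ii) The curve moves upward and cannot meet $\Gamma$. It cannot meet $\mathcal C_T$ either, since $S\geq T$ there. So it ends on $\Sigma_-\cup\{O\}$, where $S=v$.

(iii) By (3.2), $Z$ keeps its sign along an ascending characteristic, and decreases when positive. Every ascending characteristic in $D$ starts on $\Lambda$, where $Z$ is bounded. One that starts to the left of $\mathcal C_0$ is trapped between $\mathcal C_T$ and some $\mathcal C_t$, so it ends on $\Sigma_-$. There $R_x=u_y<0$, and hence $Z>0$ along it.

Under (N), $Z>0$ on $\mathcal C_0$. The characteristics starting slightly to its right then have $Z>0$ and $R<0$. They cannot cross $\mathcal C_0$ or reach $O$, so they end on $\Gamma$. They sweep out the region between $\mathcal C_0$ and $\Gamma$ near $O$, and it remains to decrease $h$ and $T$.

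(iv) On $\mathcal C_0$ we have $S=\frac43u^{3/2}>0$, and $S\to0$ at $O$. Let $M_t$ be the last point of $\mathcal C_0$ at which $S=t$. By (ii), a descending characteristic joins $P_t$ to $M_t$. Since $x(M_t)<0$, (3.2) gives
$$\int_0^t\mu\,d\theta\ge x(M_t)-x(P_t)=\int_0^{(3t/4)^{2/3}}\frac{u^{3/4}}{Z}\,du\ge ct^{7/6}.\qquad\square$$

Suppose now that (N) holds. Along $\Gamma$, $dR_-/dy=(X'-\sqrt{u_-})R_x>0$. Also, $S_-$ is nondecreasing in $|y|$ near $O$, by (ii) and because descending characteristics do not cross. Thus, near $O$,
$$R_-<0\le S_-,\qquad u_-\ \text{increases with }|y|. \tag{3.3}$$
Together with (2.2), this implies
$$|u_\pm|\le u_-,\qquad |v_\pm|\le3u_-^{3/2},\qquad |X'|\le\sqrt{u_-}. \tag{3.4}$$
If the descending characteristic ending at $P\in\Gamma$ starts at $P'$, then (3.2) and $Z\le C$ give
$$u_-(P)\le C\big(y(P')-y(P)\big)^{4/5}. \tag{3.5}$$

The next lemma improves (3.5) when $\mu$ is bounded below.

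**Lemma 3.2.** *Assume* (N). *Suppose that $\mu\ge\lambda>0$ and $\tau(t)\le Ct$ for small $t$. Then $u_-\le C_*|y|/\lambda$ on $\Gamma$ near $O$, where $C_*$ is an absolute constant.*

*Proof.* In this proof, $c$ denotes absolute constants.

**1.** We have $\sqrt u\le t^{1/3}$ on the characteristic from $P_t$ to $M_t$, and on $\mathcal C_0$ from $M_t$ to $O$. Hence
$$\lambda t\le -x(P_t)\le t^{1/3}\big(\tau(t)+2|y(M_t)|\big),$$
so $|y(M_t)|\ge\frac\lambda3t^{2/3}$ for small $t$.

Consider a point with $R\le0$ and $S=t>0$. Its backward descending characteristic meets $\mathcal C_0$ at $M_t$ or below it. Therefore
$$|y|\ge\tfrac\lambda3S^{2/3}\qquad\text{wherever } R\le0 \text{ and } S \text{ is small}. \tag{3.6}$$

**2.** Let $P\in\Gamma$ be near $O$, and put $r=-R_-(P)$. If $S_-(P)\ge r/2$, the claim follows from (3.6). Otherwise $u_-(P)\le2r^{2/3}$, and we must show that $|y(P)|\ge c\lambda r^{2/3}$. We may assume that $|y(P)|\le\frac\lambda6(r/2)^{2/3}$.

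On the descending characteristic ending at $P$, consider the arc where $-r\le R\le-r/2$. It lies in $\{y<0\}$. From a point $N$ of this arc, follow the ascending characteristic backward until $S$ first equals $r/2$. This happens for small $r$, since $S$ is bounded below near $\mathcal C_0\cap\Lambda$.

Along the way $u\le2r^{2/3}$. By (3.6), the vertical distance covered is at least $\frac\lambda6(r/2)^{2/3}$. Integrating the first equation in (3.2), we find
$$\frac1{Z(N)}\ge\frac14\int u^{-5/4}\,dy\ge c\lambda r^{-1/6}.$$
By the second equation, the height of the arc is $\int u^{1/4}Z^{-1}du\ge c\lambda r^{2/3}$. This height is at most $|y(P)|$. $\square$

## 4. An Entropy Inequality along the Sonic Curve

For a parameter $t$, consider the cubic
$$p(\kappa)=\tfrac13\kappa^3-u\kappa+t-v.$$
It is the Lax function of the stationary dispersionless Kadomtsev–Petviashvili equation; compare [9]. A simple root, real or complex, satisfies $(\kappa^2-u)\,d\kappa=\kappa\,du+dv$. By (2.1), $\kappa_y-\kappa\kappa_x=-u_x$. Hence
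$$\Theta_\kappa=\kappa\,dx+\big(\tfrac12\kappa^2-u\big)dy\quad\text{is closed.} \tag{4.1}$$

From now on, $\kappa$ denotes the smallest real root. If $u<0$, it is the only real root and it is simple. If $u\ge0$, then $p(-\sqrt u)=t-R$, and there are two cases.

- For $R<t$, we have $\kappa<-\sqrt u$, so $\kappa$ is simple.
- For $R>t$, there is a simple root $\kappa^*$ with $\operatorname{Im}\kappa^*>0$.

As $R\to t$ from the respective sides, $\kappa$ and $\kappa^*$ both tend to $-\sqrt u$.

On the shock, $\Theta_\kappa=(\frac12\kappa^2-a\kappa-u)\,dy$. Since $\kappa_t=-1/(\kappa^2-u)$,
$$-\partial_t^2\big(\tfrac12\kappa^2-a\kappa-u\big)=g(U):=\frac{\kappa^2-2a\kappa+u}{(\kappa^2-u)^3}. \tag{4.2}$$

**Lemma 4.1.** *Let $U_\pm$ satisfy* (2.2) *with $a\ge0$, $u_+\le0$, and $R_-\le0$. Let $t\ge0$ and $t>R_-$. Then $g(U_-)>g(U_+)$. If also $S_-\ge0$ and $t\le u_-^{3/2}$, then*
$$g(U_-)-g(U_+)\ge c\,u_-^{-2}.$$

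*Proof.* If $u_+=0$, then $v_+\le(\frac23-\frac1{\sqrt2})u_-^{3/2}<0$. Thus $\kappa_\pm^2-u_\pm>0$ in all cases.

Write $u_\pm=a^2\mp d$ with $d>0$, and $\kappa_\pm=-a-\xi_\pm$. Then $\xi_->\sqrt{u_-}-a>0$. Since $v_--v_+=2ad$, the two cubic equations imply
$$F_-(\xi_-)=F_+(\xi_+),\qquad F_\pm(\xi)=\tfrac13\xi^3+a\xi^2\pm d\xi .$$
The function $F_+$ is strictly increasing, and $F_+(-\xi_-)<F_-(\xi_-)<F_+(\xi_-)$. Hence $|\xi_+|<\xi_-$, and we can write $\xi_\pm=j\mp n$ with $j,n>0$.

Put $w=j+2a\ge j$ and $e=n^2/(3j)$. The equation $F_-(\xi_-)=F_+(\xi_+)$ becomes $d=n(w+e)$. Substitution gives
$$\kappa_\pm^2-u_\pm=A\mp B,\qquad \kappa_\pm^2-2a\kappa_\pm+u_\pm=A_1\mp B_1,$$
where
$$A=jw+n^2,\quad B=n(j-e),\quad A_1=w^2+n^2,\quad B_1=n(3w+e).$$
In particular $A>|B|$, and
$$g(U_-)-g(U_+)=2\,\frac{B_1A(A^2+3B^2)-A_1B(3A^2+B^2)}{(A^2-B^2)^3}.$$
This is positive if $B\le0$. If $B>0$, it is positive because
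$$B_1A-3A_1B>3n^3(w-j)\ge0.$$

For the last assertion, use homogeneity to set $u_-=1$. The parameters then range over the compact set $u_+\in[-1,0]$, $|v_-|\le\frac23$, $t\in[0,1]$. On this set, $g(U_+)$ is continuous. So is $g(U_-)$, except where $t=R_-=0$, and there it tends to $+\infty$. The difference thus has a positive lower bound. $\square$

In the rest of this section, the flow is of Type I, (N) holds, and $a\ge0$. Define
$$k=\big(3(\theta-t)\big)^{1/3},\qquad \Phi(t)=\int_t^Tk\,\mu(\theta)\,d\theta,\qquad \Psi(t)=\int_t^Tk^2\tau'(\theta)\,d\theta,$$
and
$$G(t)=\int_{-h}^0\big(g(U_-)-g(U_+)\big)\,dy.$$
By Lemma 4.1, $G\ge0$.

**Lemma 4.2.** *For $0<t\le T/2$,*
$$\Phi''\ge\tfrac13G-C,\qquad \Psi''\le C.$$

*Proof.* **1.** Join the end of $\Lambda$ on $\Gamma$ to $P_T$ by a smooth arc $\Lambda'$ in $E$. Then $\mathcal C_T\cup\Lambda\cup\Lambda'$ bounds a neighborhood $\Omega$ of $O$. Let $D_t$ be the part of $D$ between $\mathcal C_T$ and $\mathcal C_t$, that is, the part where $R>t$.

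We apply Green's theorem to $\Theta_{\kappa^*}$ in $D_t$, and to $\Theta_\kappa$ in $\Omega\setminus(\overline{D_t}\cup\overline\Gamma)$. Each form is closed in its region and continuous up to the boundary, with one-sided values on $\Gamma$. On $\mathcal C_t$ the two forms agree and are real. The form $\Theta_\kappa$ is $C^1$ across the part of $\Sigma_-$ between $P_t$ and $O$, so that part contributes nothing.

At $P_\theta$ with $t<\theta\le T$, we have $\kappa=k$ from the side of $E$, and $\kappa^*=ke^{2\pi i/3}$. By (3.1),
$$\Theta_\kappa=\big(-k\mu+\tfrac12k^2\tau'\big)d\theta,$$
$$\Theta_{\kappa^*}=\Big[\tfrac12k\mu-\tfrac14k^2\tau'-\tfrac{i\sqrt3}2\big(k\mu+\tfrac12k^2\tau'\big)\Big]d\theta .$$
The imaginary part of the identity in $D_t$ gives
$$\Phi+\tfrac12\Psi=b_1. \tag{4.3}$$
Adding its real part to the identity in the other region gives
$$\tfrac32\Phi-\tfrac34\Psi+\int_{-h}^0\Big[\tfrac12\kappa^2-a\kappa-u\Big]^{U_-}_{U_+}dy=b_2. \tag{4.4}$$
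Here $b_1(t)$ and $b_2(t)$ are integrals over parts of $\partial\Omega$.

**2.** We claim that $b_1''$ and $b_2''$ are bounded on $(0,T/2]$. The roots used on $\partial\Omega$ are simple, and hence smooth in $t\in[0,T/2]$, except at the point of $\Lambda$ where $R=t$. This is an interior point of $\Lambda$, and $u>0$ there.

Near this point the two colliding roots are $\alpha\pm\beta\sqrt{t-R}$, with $\alpha,\beta$ analytic in $(u,t-R)$. By Lemma 3.1(iii), $R$ is a $C^2$ coordinate on $\Lambda$. The singular contributions therefore have the form
$$\int q(R,t)\,(t-R)_\pm^{1/2}\,dR,$$
where $q$ is compactly supported and $C^1$ in $R$, and smooth in $t$. One $t$-derivative may fall on the square root and another may be transferred to $q$. This proves the claim.

**3.** For $t>0$, the roots $\kappa_\pm$ are simple on $\overline\Gamma$, because $R_-\le0<t$ and $u_+<0$ away from $O$. We may thus differentiate (4.4) twice under the integral. Eliminating $\Psi$ by (4.3) and using (4.2), we obtain $3\Phi''=G+O(1)$. Then $\Psi''=2b_1''-2\Phi''\le C$. $\square$

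**Lemma 4.3.** *Near $O$, $f(x)\le C|x|$ on $\Sigma_-$ and $u_-=o(|y|)$ on $\Gamma$.*

*Proof.* We use the Abel and Marchaud formulas [15], which apply since $\mu,\tau'\in C^1((0,T])$. With positive constants $c_i$, and with $\mu$ extended by zero beyond $T$, they read
$$\mu(t)=c_1\int_t^T\frac{\Phi''(\theta)}{(\theta-t)^{1/3}}\,d\theta,\qquad \tau'(t)=c_2\int_t^T\frac{\Psi''(\theta)}{(\theta-t)^{2/3}}\,d\theta, \tag{4.5}$$
$$\Phi''(t)=c_3\int_0^\infty\frac{\mu(t)-\mu(t+\sigma)}{\sigma^{5/3}}\,d\sigma. \tag{4.6}$$
Both $\Phi''$ and $\Psi''$ are integrable on $(T/2,T)$.

**1.** By (4.5) and Lemma 4.2, $\tau'\le C$ for $t\le T/4$. Hence $\tau(t)\le Ct$.

**2.** We show that $\mu$ is bounded below. Otherwise, there are $t_i\to0$ with $\mu(t_i)=\min_{[t_i,T]}\mu\to0$. Since $\Phi''\ge-C$, (4.6) gives
$$\int_0^{T/2}\frac{\mu(t_i+\sigma)-\mu(t_i)}{\sigma^{5/3}}\,d\sigma\le C.$$
The integrands are nonnegative, so Fatou's lemma yields $\int_0^{T/2}\mu\,\sigma^{-5/3}d\sigma<\infty$. But Lemma 3.1(iv) gives
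$$\int_0^t\mu\,\sigma^{-5/3}d\sigma\ge ct^{-1/2}\qquad\text{for all small } t,$$
a contradiction. Thus $\mu\ge c$, and (3.1) and Step 1 give $f(x)\le C|x|$.

**3.** Lemma 3.2 now gives $u_-\le C|y|$, so $\int dy/u_-$ diverges at $O$. By (4.5), Lemma 4.2, and the second part of Lemma 4.1,
$$\mu(t)\ge c\int_t^{T/2}\frac{G(\theta)\,d\theta}{(\theta-t)^{1/3}}-C\ \ge\ c\int_{\{2t\le u_-^{3/2}\le T/2\}}\frac{dy}{u_-}-C.$$
Therefore $\mu(t)\to\infty$ as $t\to0$. Lemma 3.2 then applies with every $\lambda$, and $u_-=o(|y|)$. $\square$

## 5. Proof of Theorem 2.1 for the Case of Subsonic Flow behind the Shock

We first bound the flow to the right of an arc on which it is small. The argument is the test function method of [13].

Let $\chi_0\in C^2([0,1])$ be positive on $(0,1)$ and satisfy
$$\chi_0(0)=\chi_0(1)=\chi_0'(1)=0,\qquad (\chi_0'')^2\le C\chi_0 .$$
Given $b,L>0$ and $y_0$, set
$$\zeta(x)=(1-x/b)_+^4,\qquad \chi(y)=\chi_0\big((y_0-y)/L\big).$$

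**Lemma 5.1.** *Let $x=Y(y)$, $y_0-L\le y\le y_0$, be a Lipschitz arc near $O$ with $|Y|\le b$ and $|Y'|\le\sqrt\omega$. Suppose that the traces from the right satisfy $|u|\le\omega$ and $|v|\le3\omega^{3/2}$. Then*
$$\frac14\iint_{x>Y(y)}\chi\zeta''u^2\,dx\,dy+\chi'(y_0)\int_{Y(y_0)}^b\zeta\,u(x,y_0)\,dx\le C\Big(\frac{b^3}{L^3}+\omega^{3/2}+\frac{\omega^2L}{b}\Big). \tag{5.1}$$

*Proof.* Put $Q(y)=\int_{Y(y)}^b\zeta u\,dx$ and $V(y)=\int_{Y(y)}^b\zeta'v\,dx$. By (2.2), the equations $u_y=v_x$ and $v_y=(u^2/2)_x$ hold weakly across $\Gamma$. Hence
$$Q'=-V+e_1,\qquad V'=-\tfrac12\int_Y^b\zeta''u^2\,dx+e_2 .$$
The boundary terms $e_1=-\zeta(Y'u+v)$ and $e_2=-\zeta'(Y'v+\frac12u^2)$ satisfy $|e_1|\le C\omega^{3/2}$ and $|e_2|\le C\omega^2/b$. Two integrations by parts in $y$ give
$$\frac12\iint\chi\zeta''u^2+\chi'(y_0)Q(y_0)=\iint\chi''\zeta u+\int(\chi'e_1+\chi e_2)\,dy .$$
Finally,
$$|\chi''\zeta u|\le\tfrac14\chi\zeta''u^2+\frac{(\chi'')^2\zeta^2}{\chi\zeta''}.$$
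The last term is at most $Cb^2L^{-4}$, and the region has area at most $2bL$. $\square$

*Proof of Theorem 2.1.* Suppose that such a flow exists. In $E$, the positive function $m=-u$ satisfies
$$m\,m_{xx}+m_{yy}+m_x^2=0. \tag{5.2}$$
Steps 1–3 treat the case $X'\le0$, and Step 4 treats the case $X'\ge0$.

**1.** *A barrier in a non-exceptional direction.* Let $X'\le0$, so that $a\ge0$. By Lemma 4.3 and (3.4),
$$f(x)\le C|x|,\qquad X(y)=o(|y|^{3/2}).$$
For large $K$, a small closed half-disc in $\{y+Kx\ge0\}$ centered at $O$ therefore lies in $E\cup\{O\}$. Choose $\epsilon>0$ so that $m\ge\epsilon(y+Kx)$ on its boundary. Since $m\,m_{xx}+m_{yy}\le0$, the minimum principle gives the same inequality inside. In particular,
$$m\ge\epsilon y\qquad\text{for small } x,y\ge0. \tag{5.3}$$

**2.** *Growth along the flow direction.* For small $x_0>0$, put $\ell=x_0^{2/3}$ and
$$\underline m=\delta\ell\Big[\Big(1+\frac y\ell\Big)^2-16\Big(\frac x{x_0}-1\Big)^2\Big]$$
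on the triangle $\{|y|\le\ell,\ 4|x/x_0-1|\le1+y/\ell\}$. The triangle lies in $E$, because $x\ge x_0/2$ on it while $X=o(x_0)$ for $|y|\le\ell$.

Let $0<\delta\le\delta_0:=\min\{\epsilon/8,\,1/128\}$. By (5.3), $\underline m<m$ on the boundary of the triangle. Inside it,
$$\underline m\,\underline m_{xx}+\underline m_{yy}\ge\frac{2\delta-128\delta^2}{\ell}>0 .$$
As $\delta$ increases from $0$ to $\delta_0$, a first interior contact with $m$ would contradict (5.2). Hence
$$m(x_0,0)\ge\delta_0x_0^{2/3}. \tag{5.4}$$

**3.** *The contradiction.* Apply Lemma 5.1 with $Y=X$ and $y_0=0$. Take $\chi_0(\sigma)=\sigma$ near $0$ and $\chi_0(\sigma)=(1-\sigma)^4$ near $1$. Let $b=\vartheta L^{3/2}$, with $\vartheta>0$ fixed.

By (3.4) and Lemma 4.3, the hypotheses hold for small $L$ with $\omega=o(L)$. Since $\chi'(0)=-1/L$, (5.1) and (5.4) give
$$c\,\vartheta^{5/3}L^{3/2}\le C\vartheta^3L^{3/2}+o(L^{3/2})\qquad\text{as }L\to0 .$$
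This is false for small $\vartheta$.

**4.** Now let $X'\ge0$. Then $X\le0$, so $E$ contains a half-disc in $\{x>0\}$, and $m$ has a positive lower bound on its circular boundary. By (5.2), $W=m^2$ satisfies
$$W_{xx}+m^{-1}W_{yy}-\big(\tfrac12m^{-3}W_y\big)W_y=0 .$$
Viewed as a linear elliptic equation, this is also solved by $\epsilon x$. The maximum principle gives $m^2\ge\epsilon x$ in the half-disc, for some $\epsilon>0$.

Let $P\in\Gamma$ tend to $O$, put $\omega=u_-(P)$, and let $P'$ be as in (3.5). Then $P'\to O$. Choose the arc $Y$ as follows.

- If $y(P')\le|y(P)|$, take the part of $\Gamma$ from $P$ to $O$.
- Otherwise, take the descending characteristic from $P'$ to $P$. On it, $0\le u\le\omega$ and $R_-(P)\le v\le S_-(P)$.

Let $L$ be the height of the arc. In both cases, (3.3)–(3.5) give
$$\omega\le CL^{4/5},\qquad |Y|\le2\sqrt\omega\,L\le CL^{7/5}.$$
Lemma 5.1 thus applies for small $L$, with $b=\vartheta L^{4/3}$ and $\chi_0=\sigma^4(1-\sigma)^4$. Now $\chi'(y_0)=0$, and $u^2\ge\epsilon x$ for $x>0$. We obtain
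$$cL\le C\vartheta^3L+o(L),$$
which is again false for small $\vartheta$. $\square$

## 6. Proof of Theorem 2.2 for the Case of an Arriving Shock

Suppose that the flow is of Type II and $X'>0$.

**1.** We have $\sqrt{u_+}<X'$, so backward ascending characteristics in $H_+$ do not meet $\Gamma$. On $\Sigma_+$, $v<0$. The argument of Lemma 3.1(i), applied to $\Sigma_+$, gives an ascending characteristic $\mathcal C_0^+$ in $H_+$ that ends at $O$ and carries $R=0$. The shock lies between $\mathcal C_0$ and $\mathcal C_0^+$, and both curves lie in $\{x<0,\ y<0\}$.

Let $N=(x,y)\in\mathcal C_0$ be near $O$. Follow the descending characteristic forward from $N$, continuing it from the same point when it crosses $\Gamma$. It meets $\mathcal C_0^+$ at a point $\hat N=(\hat x,\hat y)$ with
$$x<\hat x<0,\qquad \hat y<y.$$
All the crossings are transversal, so $\hat y$ is an increasing $C^1$ function of $y$. Since $x<\hat x<0$, we have $\hat N\to O$ as $N\to O$.

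By (2.2) and the concavity of the square root,
$$S_+-S_-=\sqrt{\tfrac12(u_-+u_+)}\,(u_--u_+)-\int_{u_+}^{u_-}\sqrt u\,du>0 .$$
On both limiting characteristics, $S=\frac43u^{3/2}$. Consequently
$$\hat\lambda:=\sqrt{u(\hat N)}\ >\ \lambda:=\sqrt{u(N)}.$$
Moreover, $\lambda$ is nonincreasing in $y$. Indeed, by Lemma 3.1(ii), the backward descending characteristics from $\mathcal C_0$ end on $\Sigma_-$, and they do so in the same order.

**2.** Put $W=\hat x-x+\lambda(y-\hat y)>0$. Since $dx=\lambda\,dy$ and $d\hat x=\hat\lambda\,d\hat y$,
$$\frac{dW}{dy}=(\hat\lambda-\lambda)\frac{d\hat y}{dy}+(y-\hat y)\frac{d\lambda}{dy}\ \ge\ \frac W\lambda\,\frac{d\lambda}{dy}.$$
Here we used $y-\hat y\le W/\lambda$ and $d\lambda/dy\le0$. Thus $W/\lambda$ is positive and nondecreasing as $N\to O$.

On the other hand, the monotonicity of $\lambda$ gives $|x|\le\lambda|y|$. Hence
$$W/\lambda\le|y|+|\hat y|\to0,$$
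a contradiction. $\square$

## 7. Proof of Theorem 2.3 for the Case of a Departing Shock

Suppose that the flow is of Type II, $a>0$, and $|f'|\le C$. We construct a Lipschitz solution with the same values on the sonic curve and show that it equals $U$. The parametrization (3.1) extends to $|t|\le T$, with $\mu\in L^1$ and $\tau'=-f'\mu$.

**1.** *Regularity of the data.* Join $P_{-T}$ to $P_T$ by a smooth arc in $E$, and apply Green's theorem to $\Theta_\kappa$ in the subsonic region so enclosed. With $k$ the real cube root of $3(\theta-t)$, we find that
$$t\longmapsto\int_{-T}^T\big(-k\mu+\tfrac12k^2\tau'\big)\,d\theta\quad\text{is smooth on }(-T,T).$$

Away from $\xi=0$, the Fourier transforms of the kernels $\operatorname{sgn}\theta\,|\theta|^{1/3}$ and $|\theta|^{2/3}$ are nonzero multiples of $\operatorname{sgn}\xi\,|\xi|^{-4/3}$ and $|\xi|^{-5/3}$. Apply the multiplier $\operatorname{sgn}\xi\,|\xi|^{4/3}$, cut off near $\xi=0$. It is pseudolocal, so for a constant $c_4$,
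$$\mu-c_4\big(\operatorname{sgn}\theta\,|\theta|^{-2/3}\big)*\tau'\in C^\infty(-T,T).$$

The kernel here is locally in $L^{4/3}$, and $|\tau'|\le C\mu$. Young's inequality therefore improves $\mu$ near $0$ from $L^1$ to $L^{4/3}$, $L^2$, $L^4$, and $L^\infty$ in turn. Thus $\tau$ is Lipschitz. Convolution with this kernel maps bounded functions of compact support into $C^{1/3}$, so $\mu\in C^{1/3}$.

If $\mu(0)=0$, then $\int_0^t\mu\,d\theta\le Ct^{4/3}$, contrary to Lemma 3.1(iv). Hence $\mu_0:=\mu(0)>0$.

**2.** *A shock-free solution.* For $u\ge0$, put $s=\frac23u^{3/2}$. Darboux's formula for the Euler–Tricomi equation (see [1]) is
$$\tilde y(u,v)=\gamma_1\int_{-1}^1\frac{\tau(v+s\xi)}{(1-\xi^2)^{5/6}}\,d\xi-u\,M(s,v),\qquad M=\gamma_2\int_{-1}^1\frac{\mu(v+s\xi)}{(1-\xi^2)^{1/6}}\,d\xi ,$$
where $\gamma_1,\gamma_2$ normalize the weights to have mass one. It solves $\tilde y_{uu}=u\tilde y_{vv}$ weakly, with $\tilde y=\tau$ and $\tilde y_u=-\mu$ on $u=0$.

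Differentiating $M$ produces weights with singularities $(1\mp\xi)^{-7/6}$. As finite parts, these act boundedly on $C^{1/3}$ and annihilate constants. By scaling, $|DM|\le Cs^{-2/3}$. Since $\tau$ is Lipschitz, it follows that
$$|\tilde y_v|\le C,\qquad \tilde y_u=-\mu(v)+O(\sqrt u).$$

Define $\tilde x$ by $\tilde x_v=\tilde y_u$, $\tilde x_u=u\tilde y_v$, and $\tilde x(0,0)=0$. Near the origin,
$$\tilde x_u=o(1),\qquad \tilde x_v=\tilde y_u=-\mu_0+o(1),\qquad |\tilde y_v|\le C.$$
Hence $(\tilde x,\tilde y)$ is bi-Lipschitz on a small half-disc in $\{u\ge0\}$. It sends $(0,t)$ to $P_t$, and $f(\tilde x)-\tilde y=(\mu_0+o(1))u$.

Its inverse $\tilde U$ is therefore a Lipschitz solution of (2.1) below the sonic curve near $O$, equal to $U$ on that curve. Writing $d=f(x)-y$, we have
$$\tilde u=(1+o(1))\frac d{\mu_0},\qquad \tilde v_x=\frac{-\tilde y_u}{u\tilde y_v^2-\tilde y_u^2}=-\frac{1+o(1)}{\mu_0}, \tag{7.1}$$
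where $o(1)\to0$ at $O$.

**3.** *A preliminary bound on $U$.* From a supersonic point near $O$, follow both characteristics upward. Since $u$ is small and $f'$ is bounded, they reach the sonic curve within horizontal distance $Cd$.

The descending one does not meet $\Gamma$, because $\sqrt{u_+}<a<\sqrt{u_-}$. The ascending one may cross $\Gamma$ once, from $H_-$ to $H_+$, and then
$$R_+-R_-=\int_{u_+}^{u_-}\sqrt u\,du-a(u_--u_+)<0 .$$
The function $v_\Sigma(x)=v(x,f(x))$ is Lipschitz near $0$, since $\mu_0>0$. Therefore
$$v_\Sigma(x)-Cd\le R\le S\le v_\Sigma(x)+Cd,$$
and so
$$|v-\tilde v|+u^{3/2}\le Cd. \tag{7.2}$$

**4.** *Uniqueness.* Regard $-y$ as time. System (2.1) has the entropy $\frac12v^2+\frac16u^3$, with flux $\frac12u^2v$. Its production on $\Gamma$ is $\frac1{12}a(u_+-u_-)^3<0$. As in [3, 4], introduce the relative quantities
$$\mathcal E=\tfrac12(v-\tilde v)^2+\tfrac16(u-\tilde u)^2(u+2\tilde u),\qquad \mathcal F=\tfrac12(v-\tilde v)(u^2-\tilde u^2).$$
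Using (7.1) and $\mathcal E\ge\frac13\tilde u(u-\tilde u)^2$, we obtain, in distributions,
$$-\mathcal E_y+\mathcal F_x\le-\tfrac12\tilde v_x(u-\tilde u)^2\le\Big(\frac32+o(1)\Big)\frac{\mathcal E}d .$$
Also, $|\mathcal F|\le C\sqrt{u+\tilde u}\;\mathcal E=o(1)\mathcal E$.

In the coordinates $(x,d)$, the left-hand side is $\partial_d(\mathcal E+f'\mathcal F)+\partial_x\mathcal F$. For small $\delta$, it follows that
$$I(d)=\int_{|x|\le\delta-d}(\mathcal E+f'\mathcal F)\,dx\ \ge0\qquad\text{satisfies}\qquad I'\le\frac7{4d}\,I .$$
So $d^{-7/4}I(d)$ is nonincreasing. By (7.2), $I(d)=O(d^2)$, and hence $I\equiv0$.

Thus $U=\tilde U$ below the sonic curve near $O$. Since $\tilde U$ is continuous, this contradicts $u_->u_+$. $\square$
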